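\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem*{Prob}{Problem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\cS{\mathcal S}
\def\B{\mathcal B}
\def\cC{\mathcal C}
\def\LL{\mathcal L}
\def\fS{\mathfrak S}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm mod}\ #1)}
\def\jacob #1#2{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title{On the density of the integers of the form $p^2+b^2+2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integers of the form $p^2+b^2+2^n$, with $p$ prime,
have lower density greater than $9/32$. Their upper density is at
most $3/8$. We also determine their lower and upper densities in
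every residue class up to a factor $2$, and prove that they meet
almost all intervals of length $H$ as soon as $H\to\infty$, which is
best possible. The main tool is an asymptotic formula, uniform in
$h$, for the number of solutions of $p_1^2+b_1^2+h=p_2^2+b_2^2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$, let $p$ and $\ell$ always denote primes,
and write $\underline d$ and $\overline d$ for lower and upper
density. Romanoff \cite{Romanoff} showed in 1934 that the integers
$p+2^n$ have positive lower density. The best known explicit value,
due to Elsholtz and Schlage-Puchta \cite{ES}, is a little above
$0.107$, whereas parity allows $1/2$ (see also \cite{Pintz,JT}). One
reason for this gap is that Romanoff's method has to count prime
pairs, for which only upper bounds are available.

Pan and Zhang \cite{PZ} replaced the primes by the integers
$p^2+b^2$, and obtained the following result:

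\medskip
{\it The set
$$
\cS=\{p^2+b^2+2^n:\, p\text{ prime},\ b,n\in\N\}
$$
satisfies $\underline d(\cS)>0$.}
\medskip

\noindent Their proof rests on a sieve estimate, derived from the
work of Br\"udern and Fouvry \cite{BF} and of Liu, Liu and Zhan
\cite{LLZ}. In terms of
$$
\rho(m)=|\{(p,b):\,p^2+b^2=m,\ b\in\N\}|,
$$
it says that for $1\le h\le N$,
\begin{equation}\label{pz}
\sum_{m\le N}\rho(m)\rho(m+h)\ll\frac{N}{(\log N)^2}
\prod_{\ell\mid h}\bigg(1+\frac1\ell\bigg).
\end{equation}
They also found a residue class of odd modulus disjoint from $\cS$.
We know of no explicit lower bound for $\underline d(\cS)$ in the
literature.

If $p$ is odd and $n\ge3$, then $p^2+b^2+2^n$ is congruent to $1$,
$2$ or $5$ modulo $8$. The other elements of $\cS$ have density zero,
so $\overline d(\cS)\le3/8$. Our first theorem says that $\cS$
contains more than three quarters of the integers in these three
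classes.

\begin{Thm}\label{main}
We have $\underline d(\cS)>9/32$.
\end{Thm}

This is a numerical consequence of a more precise result. Define
$$
\sigma_q(m)=\frac1{\varphi(q)}
|\{(a,b)\in(\Z/q\Z)^2:\,(a,q)=1,\ a^2+b^2\equiv m\pmod q\}|.
$$
Let $P_y$ be the product of the odd primes up to $y$, let $\E_n$
denote the mean of a periodic function of $n$, and put
$$
\lambda_y(x)=\kappa\,\sigma_8(x)\,\E_n\,\sigma_{P_y}(x-2^n),
\qquad \kappa=\frac{\pi}{2\log2}.
$$
We regard periodic functions and residue classes as living on
$\widehat\Z=\prod_\ell\Z_\ell$, with its Haar probability measure. By
Lemma \ref{martingale} below, $\lambda_y$ converges in
$L^2(\widehat\Z)$ to a function $\lambda$, which plays the role of
the expected number of representations. For $t\ge0$ put
$$
\Phi(t)=\frac{t}{1+t}\bigg(1+
\frac{\{t\}(1-\{t\})}{(\lfloor t\rfloor+1)(\lfloor t\rfloor+2)}\bigg).
$$

\begin{Thm}\label{classes}
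For every residue class $\cC$, including $\cC=\Z$,
$$
\int_\cC\Phi(\lambda)\le\underline d(\cS\cap\cC)
\le\overline d(\cS\cap\cC)\le\int_\cC\min\{1,\lambda\}.
$$
\end{Thm}

Since $\min\{1,t\}\le2\Phi(t)$, the two outer terms differ by a
factor of at most $2$. Moreover, if $\cC$ is the class of $c$ modulo
an odd $q$, then $\int_\cC\lambda=\kappa q^{-1}\E_n\sigma_q(c-2^n)$.
So only congruences can prevent $\cS$ from having positive lower
density in such a class.

\begin{Cor}
Let $q$ be odd. The elements of $\cS$ congruent to $c$ modulo $q$
have positive lower density if $c\equiv a^2+b^2+2^n\pmod q$ is
soluble with $(a,q)=1$, and have density zero otherwise.
\end{Cor}

Next, we consider short intervals, where we obtain the optimal range.

\begin{Thm}\label{short}
{\rm (i)} Let $\eta>0$ be fixed, and let $H=H(N)\le N$ be an integer
tending to infinity with $N$. Then
$$
|\{1\le x\le N:\,|\cS\cap(x,x+H]|\le\eta H\}|\le(C\eta+o(1))N,
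$$
where $C$ is absolute. In particular, $(x,x+H]$ meets $\cS$ for all
but $o(N)$ positive integers $x\le N$.

{\rm (ii)} For every fixed $H\ge1$ and every residue class $\cC$, the
integers $x\in\cC$ with $\cS\cap(x,x+H]=\emptyset$ have positive
lower density.
\end{Thm}

The case $H=1$ of (ii) shows that the complement of $\cS$ has
positive lower density in every residue class. For the integers
$p+2^n$, long gaps have been studied by Kalmynin and Konyagin and by
Radomskii; see \cite{Radomskii}.

The lower bounds in these theorems come from turning (\ref{pz}) into
an asymptotic formula. For an odd prime $\ell$, let
$$
\fS_\ell(h)=\frac1\ell\sum_{m=1}^{\ell}\sigma_\ell(m)\sigma_\ell(m+h).
$$

\begin{Thm}\label{pairs}
Let $Q$ be a positive multiple of $8$, and let $f:\Z\to[0,1]$ have
period $Q$. Uniformly for $1\le h\le N$,
$$
\sum_{m\le N}f(m)\rho(m)\rho(m+h)=\frac{\pi^2N}{4(\log N)^2}
\Big(\fS(h,f)+O_Q\big((\log N)^{-1/12}\big)\Big),
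$$
where
$$
\fS(h,f)=\frac1Q\sum_{m=1}^Qf(m)\sigma_Q(m)\sigma_Q(m+h)
\cdot\prod_{\ell\nmid Q}\fS_\ell(h).
$$
\end{Thm}

The closest earlier results are those of Daniel \cite{Daniel} on the
case $h=0$ (see also \cite{GSS}), and those of Greaves \cite{Greaves}
and Plaksin \cite{Plaksin} on the definite equation
$p_1^2+p_2^2+b_1^2+b_2^2=N$. For such definite equations, following
Hooley \cite{Hooley}, one can treat the divisors near $\sqrt N$ as an
error term. In Theorem \ref{pairs} they give the whole main term: we
have to count divisors $b_1+b_2$ of $p_1^2-p_2^2+h$ which are as
large as the primes themselves. We shall show that this count hardly
changes when the range of the divisor is scaled down by a power of
$\log N$. The Barban--Davenport--Halberstam theorem then applies.

The scaling step uses Plancherel's identity for the divisors of an
integer $s$, with a weight exponential in $\omega(s)$. This device is
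taken from the theory of divisors in short intervals \cite{HT}. In
deducing Theorem \ref{classes}, we use the integrality of the
representation function as Pintz \cite{Pintz} did, and we argue class
by class as in \cite{ES}. We do not prove that $\cS$ has a natural
density; the value that we expect is given at the end of the paper.

Below, $\tau$, $\omega$, $\mu$ and $\varphi$ are the usual arithmetic
functions, $N$ is large, $\LL=\log N$ and $\LL_2=\log\LL$.

\section{Proof of Theorem \ref{pairs}}

In this section the implied constants may depend on $Q$, but not on
$h$ or $f$. Put
$$
F(x,y)=x^2-y^2+h,
$$
and let $\nu(q)$ be the number of pairs of units $x,y$ modulo $q$
with $q\mid F(x,y)$. A congruence $y^2\equiv c\pmod q$ has
$O(\tau(q))$ solutions in units. By Hensel's lemma we also have the
following fact.

\medskip
\noindent(H) {\it Suppose that $q\mid q'$, that $q$ and $q'$ have the
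same prime factors, and that $q$ is odd or divisible by $8$. Then
$y^2\equiv c$ has as many solutions in units modulo $q'$ as modulo
$q$.}

\begin{Lem}\label{local}
The function $\sigma_q$ has mean $1$ and is multiplicative in $q$. We
have $\sigma_{2^k}=\sigma_8$ for $k\ge3$, and $\sigma_8$ takes the
values $2,4,2$ on the classes $1,2,5$ and vanishes elsewhere. For odd
$\ell$ and $k\ge1$ we have $\sigma_{\ell^k}=\sigma_\ell$,
$\nu(\ell^k)=\ell^{k-1}\nu(\ell)$, and
\begin{equation}\label{sigma}
\sigma_\ell(m)=\widetilde\sigma_\ell(m)-\frac1{\ell-1}\jacob m\ell,
\quad\text{where}\quad
\widetilde\sigma_\ell(m)=1+\jacob{-1}\ell
\frac{\ell\1_{\ell\mid m}-1}{\ell-1}.
\end{equation}
Moreover, for every integer $h$, we have $\nu(\ell)=2(\ell-1)$ if
$\ell\mid h$ and $\ell-5\le\nu(\ell)\le\ell-1$ otherwise, and
\begin{equation}\label{Sl}
\fS_\ell(h)=1-\frac1\ell+\frac{\nu(\ell)}{(\ell-1)^2}
=\bigg(1+\frac{\1_{\ell\mid h}}\ell\bigg)\big(1+O(\ell^{-2})\big).
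\end{equation}
\end{Lem}

\begin{proof}
The Chinese remainder theorem and (H) reduce everything to the moduli
$8$ and $\ell$, and the modulus $8$ is immediate. The congruence
$a^2+b^2\equiv m\pmod\ell$ has
$\ell+\jacob{-1}\ell(\ell\1_{\ell\mid m}-1)$ solutions, of which
$1+\jacob m\ell$ have $a\equiv0$. This gives (\ref{sigma}). The
congruence $b_2^2-b_1^2\equiv c\pmod\ell$ has
$\ell-1+\ell\1_{\ell\mid c}$ solutions. This gives the assertions on
$\nu(\ell)$. Taking $c=F(x,y)$ and summing over the units $x,y$, it
also gives (\ref{Sl}).
\end{proof}

Let $X=\sqrt N$ and $z=\exp(\LL/\LL_2^2)$. Call a positive integer
{\it smooth} if all its prime factors are at most $z$, and
{\it rough} if they all exceed $z$. A {\it box} is a product
$\B=I_1\times I_2$ of intervals in $(0,2X]$, each of length at least
$X\LL^{-51}$, and $|\B|$ is its area. We abbreviate $F(p_1,p_2)$ to
$F$.

We need two crude bounds. Suppose that $q\le3X$ divides $F$, and fix
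$p_1$. Then $p_2$ divides $q$ or lies in one of $O(\tau(q))$ classes
modulo $q$. So
\begin{equation}\label{crude}
|\{(p_1,p_2):\,p_1,p_2\le2X,\ q\mid F\}|\ll X^2\tau(q)/q
\qquad(q\le3X).
\end{equation}
By Landreau's inequality \cite{Landreau},
$\tau(k)^2\ll\sum_{q\mid k,\,q\le\sqrt k}\tau(q)^{C}$ for an absolute
constant $C$. Since $|F|\le5N$, it follows from (\ref{crude}) that
\begin{equation}\label{tau2}
\sum_{p_1,p_2\le2X,\ F\ne0}\tau(|F|)^2\ll X^2\LL^{O(1)}.
\end{equation}

\begin{Lem}\label{sieve}
Let $s\le X^{1/100}$ be smooth, and let $w\in[X^{0.98},3X]$ be rough
and coprime to $h$. Consider the pairs $(p_1,p_2)$ in a box $\B$ such
that $p_1,p_2>z$, $F\ne0$, $w\mid F$, and $s$ is the largest smooth
divisor of $F$. Their number is
$$
\ll\frac{|\B|\LL_2^9}{\LL^3}\cdot\frac{2^{\omega((s,h))}}{sw}.
$$
\end{Lem}

\begin{proof}
Let $q\le X^{1/50}$ be smooth. We first count the integer points of
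$\B$ with $(x,y)\equiv(a_1,a_2)\pmod q$ and $w\mid F(x,y)$. Their
number is $w^{-2}\sum_{j,k\bmod w}K(j,k)T_1(j)T_2(k)$, where
$$
K(j,k)=\sum_{\substack{x,y\bmod w\\ w\mid F(x,y)}}e^{2\pi i(jx+ky)/w},
\qquad
T_r(j)=\sum_{\substack{x\in I_r\\ x\equiv a_r\pmod q}}e^{-2\pi ijx/w}.
$$
As $(w,2h)=1$, the substitution $x-y\equiv a$, $x+y\equiv-h\bar a$
turns $K(j,k)$ into a Kloosterman sum. Thus $K(0,0)=\varphi(w)$, and
Weil's bound \cite[Corollary 11.12]{IK} gives
$|K(j,k)|\le\tau(w)(j,k,w)^{1/2}w^{1/2}$. Since $(q,w)=1$ and
$T_r(j)\ll\min\{X,\|jq/w\|^{-1}\}$, we have
$$
\sum_{j\not\equiv0}(j,w)^{1/2}|T_r(j)|\ll_\epsilon w^{1+\epsilon},
\qquad \sum_j|T_r(j)|\ll X\LL.
$$
So the terms $(j,k)\ne(0,0)$ contribute
$O_\epsilon(X^{1+\epsilon}w^{-1/2})$, and the number of points is
\begin{equation}\label{weil}
\frac{|\B|\varphi(w)}{q^2w^2}+O(X^{0.52}).
\end{equation}

Now take the integer points of $\B$ with $(xy,s)=1$ and
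$sw\mid F(x,y)$, and sift $xyF(x,y)$ by the primes $\ell\le z$ not
dividing $2sh$. All the pairs in the lemma survive. Let
$d\le X^{1/100}$ be a product of distinct such primes. By
(\ref{weil}) with $q=sd$, the number of our points with
$d\mid xyF(x,y)$ is
$$
\frac{|\B|\varphi(w)\nu(s)}{w^2s^2}
\prod_{\ell\mid d}\frac{2\ell-1+\nu(\ell)}{\ell^2}+O(X^{0.56}).
$$
Each factor of the product is $3/\ell+O(\ell^{-2})$ and is at most
$7/9$. The upper bound sieve of level $X^{1/100}$
\cite[Fundamental Lemma 6.3]{IK} therefore leaves
$$
\ll\frac{|\B|\nu(s)}{ws^2(\log z)^3}
\bigg(\frac{sh}{\varphi(sh)}\bigg)^3+X^{0.57}
$$
points. Here $sh/\varphi(sh)\ll\LL_2$. Also
$\nu(s)\ll2^{\omega((s,h))}s$, by Lemma \ref{local} and the bound
$\nu(2^k)\le2^{k+1}$. The term $X^{0.57}$ can be absorbed, since
$|\B|/(sw\LL^3)\gg X^{0.98}$.
\end{proof}

Let $\psi(x,u,v)=f(x^2+(u-v)^2/4)$ if $u\equiv v\pmod2$, and
$\psi(x,u,v)=0$ otherwise. This function has period $Q$ in each
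variable. For a box $\B$ and an interval $J\subset(0,\infty)$, define
$$
S(\B,J)=\sum_{(p_1,p_2)\in\B}\ \sum_{u\in J,\ u\mid F}\psi(p_1,u,F/u).
$$
The next lemma is the main step of the proof.

\begin{Lem}\label{move}
Let $A\ge1$ be fixed, and let $J\subseteq[X\LL^{-20},3X]$ be an
interval. Then
$$
S(\B,J)-S(\B,\LL^{-A}J)\ll_A|\B|\LL^{-2-1/12}.
$$
\end{Lem}

\begin{proof}
Put $G(t)=\1_J(e^t)-\1_J(\LL^Ae^t)$. The difference to be estimated
is
\begin{equation}\label{diff}
\sum_{(p_1,p_2)\in\B}\ \sum_{u\mid F}\psi(p_1,u,F/u)G(\log u).
\end{equation}
The function $G$ is the indicator of an interval of length
$O(\LL_2)$ minus its translate by $A\LL_2$. Hence its Fourier
transform $\widehat G(\xi)=\int G(t)e^{-i\xi t}dt$ satisfies
\begin{equation}\label{Ghat}
\widehat G(\xi)\ll\min\{\LL_2^2|\xi|,\ |\xi|^{-1}\}.
\end{equation}

We begin by removing three kinds of terms. Each contributes
$O_C(X^2\LL^{-C})$ for every $C$, which is negligible.

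(a) There are at most $\tau(h)$ pairs with $F=0$, and each
contributes $O(X)$.

(b) Consider the other pairs for which $\min\{p_1,p_2\}\le z$, or $F$
has a smooth divisor exceeding $X^{1/100}$. In the latter case $F$
has a smooth divisor in $(X^{1/100},zX^{1/100}]$. By (\ref{crude}),
the number of these pairs is
$$
\ll zX+X^{2-1/(100\log z)}\sum_{q\text{ smooth}}
\frac{\tau(q)}{q^{1-1/\log z}}\ll X^2e^{-\LL_2^2/200}\LL^{O(1)}.
$$
Their contribution is negligible by (\ref{tau2}) and the
Cauchy--Schwarz inequality.

(c) By (\ref{crude}), the terms in which $(u,h)$ has a prime factor
greater than $z$ contribute
$\ll X^2\LL^2\sum_{\ell\mid h,\,\ell>z}1/\ell\ll X^2\LL^3/z$.

For each remaining pair, write the largest smooth divisor of $F$ as
$s_0s$, where $(s,Q)=1$ and every prime factor of $s_0$ divides $Q$.
The remaining divisors of $F$ are uniquely of the form $u=wd_0d$,
where $d_0\mid s_0$, $d\mid s$, and $w$ is a rough divisor of $F$
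coprime to $h$. Only $w\in[X^{0.98},3X]$ can contribute. Fix $p_1$,
$p_2$, $w$ and $d_0$. Then $\psi(p_1,u,F/u)$ depends only on the
class of $d$ in $(\Z/Q\Z)^\times$. So it is a linear combination of
the values $\chi(d)$ of the Dirichlet characters modulo $Q$, with
coefficients of modulus at most $1$. Put
$$
\Delta_{s,\chi}(t)=\sum_{d\mid s}\chi(d)G(t+\log d).
$$
By Lemma \ref{sieve}, what remains of (\ref{diff}) is
\begin{equation}\label{remain}
\ll\frac{|\B|\LL_2^9}{\LL^3}\sum_\chi\sum_{s_0s\le X^{1/100}}
\frac{2^{\omega((s,h))}}{s_0s}\sum_{d_0\mid s_0}
\sum_{\substack{X^{0.98}\le w\le3X\\ w\text{ rough}}}
\frac{|\Delta_{s,\chi}(\log wd_0)|}{w}.
\end{equation}

If $I\subseteq[X^{0.98},3X]$ is an interval, then
$\sum_{w\in I,\,d\mid w}1/w=d^{-1}\int_Idu/u+O(X^{-0.98})$ for all
$d$. The upper bound sieve gives
$$
\sum_{w\in I,\ w\text{ rough}}\frac1w
\ll\frac1{\log z}\int_I\frac{du}u+X^{-1/2}.
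$$
Now $\Delta_{s,\chi}$ is a step function with $O(\tau(s))$ steps,
bounded by $\tau(s)$. So the innermost sum in (\ref{remain}) is
$\ll\|\Delta_{s,\chi}\|_1/\log z+\tau(s)^2X^{-1/2}$. The second term
makes a negligible contribution, and $\sum_{s_0}\tau(s_0)/s_0\ll1$.
Thus it remains to estimate
\begin{equation}\label{remain2}
\frac{|\B|\LL_2^{11}}{\LL^4}\max_\chi\Sigma_\chi,
\quad\text{where}\quad
\Sigma_\chi=\sum_{s\le X^{1/100}}
\frac{2^{\omega((s,h))}}s\|\Delta_{s,\chi}\|_1.
\end{equation}
Here and below, $s$ runs over smooth integers coprime to $Q$.

For $s\le X^{1/100}$, the support of $\Delta_{s,\chi}$ has measure
$O(\LL)$. By the Cauchy--Schwarz inequality and Plancherel's
identity,
$$
\|\Delta_{s,\chi}\|_1^2\ll\LL\int_{-\infty}^\infty|\widehat G(\xi)|^2
\bigg|\sum_{d\mid s}\chi(d)d^{i\xi}\bigg|^2d\xi.
$$
Another application of the Cauchy--Schwarz inequality gives
$$
\Sigma_\chi^2\ll\LL\,\Sigma'\int_{-\infty}^\infty
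|\widehat G(\xi)|^2\,\Sigma''(\xi)\,d\xi,
$$
where
$$
\Sigma'=\sum_s\frac{4^{\omega((s,h))}2^{\omega(s)/2}}s,\qquad
\Sigma''(\xi)=\sum_s\frac{2^{-\omega(s)/2}}s
\bigg|\sum_{d\mid s}\chi(d)d^{i\xi}\bigg|^2.
$$
Both sums are Euler products over primes up to $z$. We have
$\Sigma'\ll\LL^{\sqrt2}(h/\varphi(h))^5\ll\LL^{\sqrt2}\LL_2^5$, and
$$
\Sigma''(\xi)\ll\exp\bigg(\sqrt2\sum_{\ell\le z}
\frac{1+\Re(\chi(\ell)\ell^{i\xi})}\ell\bigg)
\ll\LL^{\sqrt2}\,
\bigg|L\bigg(1+\frac1{\log z}-i\xi,\chi\bigg)\bigg|^{\sqrt2}.
$$
The Dirichlet $L$-value here is $O(|\xi|^{-1}+\log(2+|\xi|))$. By
(\ref{Ghat}), the zero of $\widehat G$ at $\xi=0$ cancels the
singularity, and the integral is $O(\LL^{\sqrt2}\LL_2^4)$. Hence
$\Sigma_\chi\ll\LL^{1/2+\sqrt2}\LL_2^5$, and (\ref{remain2}) is
$$
\ll|\B|\LL^{-2}\cdot\LL^{\sqrt2-3/2}\LL_2^{16}.
$$
The lemma follows, because $\sqrt2<17/12$.
\end{proof}

Let $\pi(I)$ be the number of primes in $I$, let $\pi(I;q,a)$ be the
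number of those congruent to $a$ modulo $q$, and put
$\pi(\B)=\pi(I_1)\pi(I_2)$.

\begin{Lem}\label{bdh}
If $A$ is a sufficiently large absolute constant and $J$ is as in
Lemma \ref{move}, then
$$
S(\B,\LL^{-A}J)=\frac12\fS(h,f)\,\pi(\B)\int_J\frac{du}u
+O(X^2\LL^{-110}).
$$
\end{Lem}

\begin{proof}
Put
$$
V(I,q)=\sum_{\substack{a\bmod q\\ (a,q)=1}}
\bigg(\pi(I;q,a)-\frac{\pi(I)}{\varphi(q)}\bigg)^2.
$$
By the Barban--Davenport--Halberstam theorem \cite[Chapter 17]{IK}
and partial summation, we can choose $A$ so that
\begin{equation}\label{BDH}
\sum_{q\le3QX\LL^{-A}}V(I,q)\ll X^2\LL^{-230}
\end{equation}
for all intervals $I\subseteq(0,2X]$.

Let $\Psi_u(x,y)=\psi(x,u,F(x,y)/u)$ if $u\mid F(x,y)$, and
$\Psi_u(x,y)=0$ otherwise. This function has period $Qu$ in $x$ and
in $y$. Let $g(u)$ be its mean over the pairs of units modulo $Qu$.
The matrix $\Psi_u$, indexed by these units, has row and column sums
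$O(\tau(u))$, and so has operator norm $O(\tau(u))$. For
$u\in\LL^{-A}J$, the vectors $(\pi(I_r;Qu,a))_a$ and
$(\pi(I_r)/\varphi(Qu))_a$ have norm $O(X\varphi(u)^{-1/2})$. As in
(\ref{crude}), there are $O(X\LL\tau(u)/u)$ pairs with $u\mid F$ and
$(p_1p_2,Qu)>1$. Therefore
$$
\sum_{(p_1,p_2)\in\B}\Psi_u(p_1,p_2)-\pi(\B)g(u)
\ll\frac{X\tau(u)}{\sqrt{\varphi(u)}}\sum_{r=1}^2V(I_r,Qu)^{1/2}
+\frac{X\LL\tau(u)}u.
$$
We sum over $u$, using the Cauchy--Schwarz inequality, (\ref{BDH})
and $\sum_{u\le3X}\tau(u)^2/\varphi(u)\ll\LL^4$. This gives
\begin{equation}\label{Sg}
S(\B,\LL^{-A}J)=\pi(\B)\sum_{u\in\LL^{-A}J}g(u)+O(X^2\LL^{-110}).
\end{equation}

To evaluate $g(u)$, write $u=u_0u_1$, where $(u_1,Q)=1$ and every
prime factor of $u_0$ divides $Q$. Then
$$
\Psi_u(x,y)=\1_{u_1\mid F(x,y)}\sum_{v\bmod Q}\psi(x,u,v)
\1_{F(x,y)\equiv uv\pmod{Qu_0}}.
$$
By the Chinese remainder theorem and (H), applied to the variable
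$y$, we have $g(u)=\Theta(u)\nu(u_1)/(u_0\varphi(u_1)^2)$, where
$$
\Theta(u)=\frac1{\varphi(Q)^2}
\sum_{\substack{x,y,v\bmod Q,\ (xy,Q)=1\\ F(x,y)\equiv uv\pmod Q}}
\psi(x,u,v).
$$
Let $\beta$ be the multiplicative function, supported on squarefree
integers coprime to $Q$, with
$$
\beta(\ell)=\frac{\ell\nu(\ell)}{(\ell-1)^2}-1=\ell(\fS_\ell(h)-1)
\qquad(\ell\nmid Q).
$$
Lemma \ref{local} gives $ug(u)=\Theta(u)\sum_{d\mid u}\beta(d)$. It
also shows that $\beta(\ell)\ll1$, and that $\beta(\ell)\ll1/\ell$ if
$\ell\nmid h$. So $\sum_d|\beta(d)|d^{-1/2}\ll_\epsilon N^\epsilon$.

The function $\Theta$ has period $Q$. Modulo $Q$, the map
$(b_1,b_2)\mapsto(u,v)=(b_2+b_1,b_2-b_1)$ is two-to-one onto the
pairs with $u\equiv v\pmod2$. Hence the mean of $\Theta$ is
$$
\overline\Theta=\frac1{2Q}\sum_{m=1}^Qf(m)\sigma_Q(m)\sigma_Q(m+h).
$$
Consequently
$$
\sum_{u\le U}ug(u)=\sum_d\beta(d)
\bigg(\frac{\overline\Theta U}d+O\Big(\sqrt{U/d}\Big)\bigg)
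=\frac12\fS(h,f)U+O_\epsilon(U^{1/2}N^\epsilon).
$$
By partial summation, the sum in (\ref{Sg}) equals
$\frac12\fS(h,f)\int_Jdu/u+O(X^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By the prime number theorem with its classical error term,
$\pi(\B)=4|\B|\LL^{-2}(1+O(\LL_2/\LL))$. Also $\fS(h,f)\ll\LL_2$ by
(\ref{Sl}). Put $U_0=X\LL^{-20}$. Lemmas \ref{move} and \ref{bdh}
show that
\begin{equation}\label{box}
S(\B,J)=\frac{2|\B|}{\LL^2}
\bigg(\fS(h,f)\int_J\frac{du}u+O(\LL^{-1/12})\bigg)
\end{equation}
for every box $\B$ and every interval $J\subseteq[U_0,3X]$.

We have to count, with weight $f(m)$, the solutions of
$m=p_1^2+b_1^2\le N$ and $m+h=p_2^2+b_2^2$. Put $u=b_2+b_1$ and
$v=b_2-b_1$, so that $uv=F$ and $f(m)=\psi(p_1,u,v)$. If $u<U_0$,
then $b_1<U_0$, which leaves $O(N\LL^{-20})$ choices for $(p_1,b_1)$.
Since $\rho\le\tau$ and $\sum_{m\le2N}\tau(m)^3\ll N\LL^7$, the
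number of these solutions is
$$
\ll(N\LL^{-20})^{1/2}
\bigg(\sum_{m\le N}\rho(m)\rho(m+h)^2\bigg)^{1/2}\ll N\LL^{-6}.
$$

For $(x,y)\in\mathcal R=(0,\sqrt N]\times(0,\sqrt{N+h}]$, let
$$
J(x,y)=[U_0,\infty)\cap
\Big[\sqrt{|F(x,y)|},\ \sqrt{N-x^2}+\sqrt{N+h-y^2}\Big].
$$
The conditions $b_1,b_2\ge0$ mean that $u\ge|v|$, and
\begin{equation}\label{um}
u=\sqrt{m-x^2}+\sqrt{m+h-y^2}
\end{equation}
is an increasing function of $m$. So the solutions with $u\ge U_0$
contribute exactly
\begin{equation}\label{count}
\sum_{(p_1,p_2)\in\mathcal R}\
\sum_{u\in J(p_1,p_2),\ u\mid F}\psi(p_1,u,F/u).
\end{equation}

Cut each side of $\mathcal R$ into $\lceil\LL^{50}\rceil$ equal
parts. On each of the resulting boxes $\B$, the square roots in the
definition of $J(x,y)$ vary by $O(X\LL^{-25})$. Hence there are
intervals $J^\pm\subseteq[U_0,3X]$, possibly empty, such that
$J^-\subseteq J(x,y)\subseteq J^+$ throughout $\B$ and
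$\int_{J^+\setminus J^-}du/u\ll\LL^{-5}$. Since $\psi\ge0$, the
contribution of $\B$ to (\ref{count}) lies between $S(\B,J^-)$ and
$S(\B,J^+)$. By (\ref{box}), the sum (\ref{count}) therefore equals
$$
\frac{2\fS(h,f)}{\LL^2}\iint_{\mathcal R}\int_{J(x,y)}
\frac{du}u\,dx\,dy+O(N\LL^{-2-1/12}).
$$
Without the restriction $u\ge U_0$, the substitution (\ref{um}) turns
the triple integral into
$$
\int_0^N\int_0^{\sqrt m}\int_0^{\sqrt{m+h}}
\frac{dy\,dx\,dm}{2\sqrt{m-x^2}\sqrt{m+h-y^2}}=\frac{\pi^2N}8.
$$
On the part with $u<U_0$ we have $\sqrt{m-x^2}<U_0$, so this part is
$\ll\int_0^NU_0m^{-1/2}dm\ll N\LL^{-20}$. The theorem follows.
\end{proof}

\section{Proof of Theorem \ref{classes}}

For odd $d$, let $e_d$ be the order of $2$ modulo $d$. We shall use
Romanoff's theorem \cite{Romanoff} that
\begin{equation}\label{rom}
\sum_{d\text{ odd}}\frac{\mu(d)^2}{d\,e_d}<\infty.
\end{equation}

\begin{Lem}\label{martingale}
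As $y\to\infty$, $\lambda_y$ converges in $L^2(\widehat\Z)$ to a
function $\lambda\ge0$. If $y\ge2$ and $f$ has a period with no prime
factor exceeding $y$, then $\int f\lambda=\int f\lambda_y$. In
particular $\int\lambda=\kappa$.
\end{Lem}

\begin{proof}
Each $\sigma_\ell$ has mean $1$. So $\lambda_y$ is a martingale with
respect to the $\sigma$-algebras generated by the coordinates at the
primes up to $y$. By (\ref{Sl}),
$$
\int\lambda_y^2\ll\E_{n,n'}\prod_{\ell\mid P_y}\fS_\ell(2^n-2^{n'})
\ll\sum_{d\mid P_y}\frac1{d\,e_d}.
$$
This is bounded by (\ref{rom}), and the martingale convergence
theorem applies.
\end{proof}

The following result is due to Daniel \cite{Daniel}; Granville,
Sabuncu and Sedunova \cite[Theorem 2]{GSS} give a sharper form. It
makes no difference whether $b=0$ is allowed.

\begin{Lem}\label{unique}
The number of $m\le N$ with $\rho(m)=1$ is $(\pi/2+o(1))N/\log N$.
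\end{Lem}

Define
$$
r(x)=|\{n\in\N:\,\rho(x-2^n)\ge1\}|,
$$
so that $\cS=\{x:\,r(x)\ge1\}$. It matters that each exponent $n$ is
counted only once, since $\sum_{m\le N}\rho(m)(\rho(m)-1)$ has the
same order as $\sum_{m\le N}\rho(m)$ by \cite{Daniel}.

\begin{Lem}\label{moments}
Let $f\ge0$ be a fixed periodic function and $j$ a fixed integer.
Then
\begin{align}
\lim_{N\to\infty}\frac1N\sum_{x\le N}f(x)r(x)&=\int f\lambda,
\label{first}\\
\limsup_{N\to\infty}\frac1N\sum_{x\le N}f(x)r(x)r(x+j)
&\le\int f(x)\lambda(x)\big(\lambda(x+j)+\1_{j=0}\big)\,dx.
\label{second}
\end{align}
\end{Lem}

\begin{proof}
We may assume that $f\le1$ and that $f$ has period $Q$ with
$8\mid Q$. By the prime number theorem in progressions modulo $Q$, we
have uniformly in $n$
$$
\sum_{m\le N}f(m+2^n)\rho(m)=\frac N\LL
\bigg(\frac\pi2\int f(x)\sigma_Q(x-2^n)\,dx+o(1)\bigg).
$$
The case $f=1$ and Lemma \ref{unique} show that this remains true
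with $\min\{1,\rho(m)\}$ in place of $\rho(m)$. We apply it, with
$N-2^n$ in place of $N$, to the $n$ with $8\le2^n\le N/\LL$. For
these $n$ we have $\sigma_8(x-2^n)=\sigma_8(x)$. The other $O(\LL_2)$
values of $n$ with $2^n\le N$ contribute $o(N)$. Summing over $n$, we
see that the limit in (\ref{first}) is $\int f\lambda_y$ for any
$y\ge Q$. This equals $\int f\lambda$.

For (\ref{second}), expand $r(x)r(x+j)$ as a sum over the pairs
$(n,n')$ with $2^n,2^{n'}\le N+|j|$, and put $h=2^n-2^{n'}+j$. If
$j=0$, the pairs with $h=0$ contribute $\sum_{x\le N}f(x)r(x)$. If
$j\ne0$, there is at most one such pair, and it contributes $o(N)$.

A pair with $h\ne0$ contributes at most
\begin{equation}\label{onepair}
\sum_{x\le N}f(x)\rho(x-2^n)\rho(x+j-2^{n'})
\le\frac{\pi^2N}{4\LL^2}\big(\fS_{n,n'}+o(1)\big),
\end{equation}
uniformly in $n$ and $n'$. Here we have applied Theorem \ref{pairs}
with $N+2|j|$ for $N$, with $|h|$ for $h$, and with the smaller
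argument of $\rho$ as $m$. For any $y\ge Q$, the singular series is
$\fS_{n,n'}=\fS^{(y)}_{n,n'}\prod_{\ell>y}\fS_\ell(h)$, where
$$
\fS^{(y)}_{n,n'}=\int f(x)\,\sigma_{8P_y}(x-2^n)\,
\sigma_{8P_y}(x+j-2^{n'})\,dx.
$$

Fix $y$. There are $(1+o(1))(\LL/\log2)^2$ pairs. So the sum of
$\pi^2\fS^{(y)}_{n,n'}/(4\LL^2)$ over them tends to
$\int f(x)\lambda_y(x)\lambda_y(x+j)\,dx$. A nonzero $h$ has $O(\LL)$
prime factors, and those exceeding $\LL^2$ contribute a factor
$1+O(1/\LL)$ to $\fS_{n,n'}$. Hence, for large $N$, (\ref{Sl}) gives
$$
\fS_{n,n'}-\fS^{(y)}_{n,n'}\ll_Q
\sum_{d\mid(h,P_{\LL^2})}\frac{y^{-1}+\1_{d>y}}d.
$$
For given $d$ and $n'$, the $n$ with $d\mid h$ lie in at most one
class modulo $e_d$. So the average of the right side over all pairs
is
$$
\ll\sum_{d\mid P_{\LL^2}}\frac{y^{-1}+\1_{d>y}}d
\bigg(\frac1{e_d}+\frac1\LL\bigg)
\ll\frac1y+\sum_{\substack{d>y\\ d\text{ odd}}}
\frac{\mu(d)^2}{d\,e_d}+\frac{\LL_2}\LL.
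$$
Letting $N\to\infty$ and then $y\to\infty$, we obtain (\ref{second})
from (\ref{onepair}), (\ref{rom}) and Lemma \ref{martingale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
For integers $r\ge0$ and $k\ge1$ we have $(r-k)(r-k-1)\ge0$, and so
$$
\1_{r\ge1}\ge\frac{2kr-r(r-1)}{k(k+1)}.
$$
Put $\Phi_k(t)=(2kt-t^2)/(k(k+1))$. A direct calculation shows that
$\Phi_k(t)=\Phi(t)$ when $k=\lfloor t\rfloor+1$. We apply the
inequality above with $r=r(x)$ and the periodic function
$k=k(x)=\lfloor\lambda_y(x)\rfloor+1$. Lemma \ref{moments} gives
$$
\underline d(\cS\cap\cC)\ge\int_\cC\Phi_{k(x)}(\lambda(x))\,dx
\ge\int_\cC\Phi(\lambda_y)
-\int|\lambda-\lambda_y|(1+\lambda+\lambda_y).
$$
Since $\Phi$ is bounded and continuous, the lower bound follows on
letting $y\to\infty$.

For the upper bound, let $q$ be the modulus of $\cC$, let $y>q$, and
split $\cC$ into classes $\cC'$ modulo $8qP_y$. The upper density of
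$\cS\cap\cC'$ is at most the measure of $\cC'$. By (\ref{first}), it
is also at most $\int_{\cC'}\lambda=\int_{\cC'}\lambda_y$. As
$\lambda_y$ is constant on $\cC'$, we get
$\overline d(\cS\cap\cC)\le\int_\cC\min\{1,\lambda_y\}$. Now let
$y\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need two numerical constants. The twin prime constant
$0.6601618\ldots$ shows that
$$
0.9657<C_y:=\prod_{11\le\ell\le y}\bigg(1-\frac1{(\ell-1)^2}\bigg)
<0.9658
$$
for all large $y$. For odd squarefree $d$, let
$\theta(d)=\prod_{\ell\mid d}(\ell-2)^{-1}$. Then
\begin{equation}\label{R0}
R_0:=\sum_{d\text{ odd, squarefree}}\frac{\theta(d)}{e_d}<1.94.
\end{equation}
In fact $1.93642<R_0<1.93656$; see \cite[p.~55]{PT} or
\cite[Section 3.1]{JT}.

Let $w(x,n)=\sigma_{P_y}(x-2^n)$ and $Y(x)=\E_nw(x,n)$. By Lemma
\ref{local},
\begin{equation}\label{two}
\int\frac{\lambda_y}{1+\lambda_y}
=\frac14\int\frac{2\kappa Y}{1+2\kappa Y}
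+\frac18\int\frac{4\kappa Y}{1+4\kappa Y}.
\end{equation}
Since $\Phi(t)\ge t/(1+t)$ and $0.282>9/32$, Theorem \ref{classes}
reduces our task to showing that (\ref{two}) exceeds $0.282$ for all
large $y$.

For a positive function $t(x)$ of period $105$, to be chosen below,
put
$$
\widetilde w(x,n)=t(x)\,\sigma_{105}(x-2^n)
\prod_{11\le\ell\le y}\widetilde\sigma_\ell(x-2^n),
\qquad Z(x)=\E_n\widetilde w(x,n),
$$
with $\widetilde\sigma_\ell$ as in (\ref{sigma}). Note that
$\widetilde w$ vanishes wherever $w$ does. With the convention
$0/0=0$, let
$$
A=\int Z,\qquad B=\int\E_n\frac{\widetilde w^2}{w},\qquad D=\int Z^2.
$$
The Cauchy--Schwarz inequality gives
$Z^2/Y\le\E_n(\widetilde w^2/w)$. Applying it again, we get for every
$\Lambda>0$
\begin{equation}\label{cs}
\int\frac{\Lambda Y}{1+\Lambda Y}
\ge A^2\bigg(\int\Big(Z^2+\frac{Z^2}{\Lambda Y}\Big)\bigg)^{-1}
\ge\frac{A^2}{D+B/\Lambda}.
\end{equation}

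We next reduce $A$, $B$ and $D$ to sums modulo $105$. For
$q\mid105$, let $Y_q(x)=\E_n\sigma_q(x-2^n)$. For $j\mid e_q$, let
$M_{q,j}(x)$ be the mean of $\sigma_q(x-2^n)\sigma_q(x-2^{n'})$ over
the pairs with $n\equiv n'\pmod j$. Since $\widetilde\sigma_\ell$ has
mean $1$, we have $A=\int tY_{105}$.

Let $\ell\ge11$. By (\ref{sigma}), $\sigma_\ell$ equals $1$ on half
of the nonzero classes, and is at least $(\ell-3)/(\ell-1)$ on the
other half. Therefore
$$
\int\frac{\widetilde\sigma_\ell^2}{\sigma_\ell}
=1+\int\frac{(\widetilde\sigma_\ell-\sigma_\ell)^2}{\sigma_\ell}
\le1+\frac{\ell-2}{\ell(\ell-1)(\ell-3)}
\le\bigg(1+\frac1{\ell(\ell-2)}\bigg)^{1.02},
$$
and so
\begin{equation}\label{B}
B\le C_y^{-1.02}\int t^2Y_{105}.
\end{equation}

From the definition of $\widetilde\sigma_\ell$ we also get
$$
\int\widetilde\sigma_\ell(x)\widetilde\sigma_\ell(x+h)\,dx
=1+\frac{\ell\1_{\ell\mid h}-1}{(\ell-1)^2}
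=\bigg(1-\frac1{(\ell-1)^2}\bigg)
\bigg(1+\frac{\1_{\ell\mid h}}{\ell-2}\bigg).
$$
We multiply these identities with $h=2^n-2^{n'}$ and expand. Since
$e_{105}=12$, we obtain
$$
D=C_y\sum_{d\mid P_y/105}\frac{\theta(d)}{e_d}W_{(e_d,12)},
\qquad\text{where }W_j=\int t^2M_{105,j}.
$$
On the other hand, separating the primes $3,5,7$ in (\ref{R0}) gives
$$
R_0=\sum_{\substack{d\text{ squarefree}\\ (d,210)=1}}
\frac{\theta(d)}{e_d}\gamma_{(e_d,12)},\qquad\text{where }
\gamma_j=\bigg(1+\frac{(j,2)}2+\frac{(j,4)}6\bigg)
\bigg(1+\frac{(j,3)}{15}\bigg).
$$
Here $\gamma_1=16/9$. Comparing the terms with $d>1$, we conclude
that
\begin{equation}\label{D}
D\le C_y\bigg(W_1+\Big(R_0-\frac{16}9\Big)
\max_{j\mid12}\frac{W_j}{\gamma_j}\bigg).
\end{equation}

Now choose $t=t_{15}t_7$ according to the tables below. Where a row
contains several classes, their vectors agree up to a cyclic shift.
$$
\renewcommand{\arraystretch}{1.15}
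\begin{array}{c|c|c|c}
x\bmod3&x\bmod5&(\sigma_{15}(x-2^n))_{n=0}^3&t_{15}(x)\\ \hline
0&0&(1,1,1,1)&11\\
0&\pm1&(4,\frac12,2,1)&6\\
0&\pm2&(1,2,2,\frac12)&8\\
1&0&(0,2,0,2)&10\\
1&\pm1&(0,1,0,2)&13\\
1&\pm2&(0,4,0,1)&8\\
2&0&(\frac12,0,\frac12,0)&28\\
2&\pm1&(2,0,1,0)&13\\
2&\pm2&(\frac12,0,1,0)&22
\end{array}
$$
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
x\bmod7&(\sigma_7(x-2^n))_{n=0}^2&t_7(x)\\ \hline
0&(\frac43,\frac43,\frac43)&6\\
1,2,4&(0,\frac43,1)&9\\
3,5,6&(1,1,\frac43)&7
\end{array}
$$
Summing over a complete set of residues modulo $15$, we find
\begin{gather*}
\sum t_{15}Y_{15}=148,\qquad\sum t_{15}^2Y_{15}=1758,\\
\sum t_{15}^2M_{15,j}=\frac{2963}2,\ 2440,\ 2789
\qquad\text{for }j=1,2,4.
\end{gather*}
Modulo $7$, we find
\begin{gather*}
\sum t_7Y_7=\frac{157}3,\qquad\sum t_7^2Y_7=\frac{1201}3,\\
\sum t_7^2M_{7,j}=\frac{10597}{27},\ \frac{4267}9
\qquad\text{for }j=1,3.
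\end{gather*}
Since $e_{15}=4$ and $e_7=3$ are coprime, $Y_{105}=Y_{15}Y_7$ and
$M_{105,j}=M_{15,(j,4)}M_{7,(j,3)}$. Hence
$$
\int t^2Y_{105}<1.232A^2,\qquad W_1<1.018A^2,\qquad
\max_{j\mid12}\frac{W_j}{\gamma_j}=\frac{5W_{12}}{16}<0.7233A^2.
$$
By (\ref{R0}), (\ref{B}) and (\ref{D}), we get $B<1.277A^2$ and
$D<1.097A^2$. Finally $2\kappa>4.53$, so that $B/(2\kappa)<0.282A^2$.
By (\ref{cs}), the quantity (\ref{two}) is at least
$$
\frac1{4(1.097+0.282)}+\frac1{8(1.097+0.141)}>0.282.
$$
This proves Theorem \ref{main}.\qed

\begin{Rem}
We chose $\widetilde w$ so that the calculation can be checked by
hand. No attempt has been made to evaluate $\int\Phi(\lambda)$
accurately.
\end{Rem}

\section{Proof of Theorem \ref{short}}

\begin{proof}[Proof of (i)]
Let $R_H(x)=H^{-1}\sum_{j=1}^Hr(x+j)$. For fixed $K$, Lemma
\ref{moments} gives
$$
\limsup_{N\to\infty}\frac1N\sum_{1\le x\le N}(R_K(x)-\kappa)^2
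\le\frac\kappa K+\int\bigg(\frac1K\sum_{j=1}^K\lambda(x+j)
-\kappa\bigg)^2dx.
$$
The right side tends to $0$ as $K\to\infty$, because $\lambda$ is an
$L^2$ limit of periodic functions of mean $\kappa$. Split $(x,x+H]$
into blocks of length $K$ and fewer than $K$ further integers. Then
$$
\sum_{1\le x\le N}|R_H(x)-\kappa|
\le\sum_{1\le x\le2N}|R_K(x)-\kappa|+O(NK/H).
$$
As $K$ is arbitrary, the left side is $o(N)$. Since $\kappa>2$, we
have $R_H(x)\ge1$ for all but $o(N)$ positive integers $x\le N$.

If $R_H(x)\ge1$ and $|\cS\cap(x,x+H]|\le\eta H$, then
$\sum_{j=1}^Hr(x+j)^2\ge H/\eta$ by the Cauchy--Schwarz inequality.
The number of such $x\le N$ is therefore at most
$\eta\sum_{x\le2N}r(x)^2$, which is $O(\eta N)$ by (\ref{second}).
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $H$ is an integer. Let $q$ be the modulus of
$\cC$. Consider the primes $\ell\nmid2q$ which split completely in
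$\mathbb Q(e^{2\pi i/(4H)},2^{1/(4H)})$. By the Chebotarev density
theorem, the sum of their reciprocals diverges. Each of them
satisfies $\ell\equiv1\pmod4$ and $e_\ell\le(\ell-1)/(4H)$. Let
$$
\Omega_\ell=\{x\in\Z/\ell\Z:\,x+j\not\equiv2^n\pmod\ell
\text{ for all }1\le j\le H,\ n\in\N\}.
$$
The complement of $\Omega_\ell$ has at most $\ell/4$ elements. So any
translate of the Legendre symbol has mean at least $-1/3$ on
$\Omega_\ell$. By (\ref{sigma}), for all $1\le j\le H$ and $n\in\N$,
$$
\frac1{|\Omega_\ell|}\sum_{x\in\Omega_\ell}\sigma_\ell(x+j-2^n)
\le1-\frac2{3(\ell-1)}.
$$

Take a finite set $\mathcal F$ of these primes, and let $\mathcal D$
be the set of $x\in\cC$ whose class modulo $\ell$ lies in
$\Omega_\ell$ for each $\ell\in\mathcal F$. It is periodic and
nonempty. Recall that $\sigma_8\le4$, and that for odd $\ell$ the
function $\sigma_\ell$ has mean $1$ and is at most $2$. By Lemma
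\ref{martingale} and the Chinese remainder theorem, for
$1\le j\le H$ the mean of $\lambda(x+j)$ over $\mathcal D$ is at most
$$
4\kappa\,2^{\omega(q)}\prod_{\ell\in\mathcal F}
\bigg(1-\frac2{3(\ell-1)}\bigg).
$$
Choose $\mathcal F$ so that this is less than $1/(2H)$. By
(\ref{first}), the mean of $\sum_{j=1}^Hr(x+j)$ over the positive
integers in $\mathcal D$ is then less than $1/2$. So the
$x\in\mathcal D$ with $\cS\cap(x,x+H]=\emptyset$ have lower density
at least half the density of $\mathcal D$.
\end{proof}

The right sides of (\ref{first}) and (\ref{second}) are the moments
that one would get if the $r(x)$ were independent Poisson variables
with means $\lambda(x)$. A probabilistic model of a similar kind has
been used for the integers $p+2^n$; see \cite{Romani}. To confirm the
Poisson law by moments, one would need correlations of three or more
shifts of the set $\{p^2+b^2\}$, which our method does not give. So
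the following question remains open.

\begin{Prob}
Does $\cS$ have a natural density, and is it equal to
$\int(1-e^{-\lambda})$?
\end{Prob}

\end{document}
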